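# MiNNLO $t$-channel single-top production with an analytic Sudakov form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula that makes a single next-to-leading order (NLO) calculation of $t$-channel single-top plus jet production accurate to NNLO for inclusive single-top observables, in the structure function approximation. The MiNLO simulation of Carrazza, Frederix, Hamilton and Zanderighi reaches NLO for these observables by fitting its Sudakov form factor with a neural network. Our formula contains no fitted quantity. It uses a resolution variable that scales as a transverse momentum and is averaged over the light partons with light-cone momentum fractions as weights. The Sudakov form factor then depends on one hard scale and four constants, which we give in closed form, and all other ingredients are known analytically. The construction also covers deep-inelastic scattering and vector-boson fusion. It has not been implemented in an event generator.

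## 1 Introduction

Single top quarks are produced through the weak interaction, so their production rate measures the $Wtb$ coupling directly. At the LHC most of them come from $t$-channel $W$ exchange. Analyses of this process select events by the number and direction of their light jets. They therefore need simulations that describe both the inclusive rate and the additional radiation accurately.

At fixed order the process is known at NLO [1] and at NNLO [2]. The colour-suppressed exchanges between the two quark lines have been computed separately [3]. Matching to parton showers has remained at NLO, from the first POWHEG simulation [4] to a recent one with non-resonant effects [5].

The MiNLO method [6] attaches a Sudakov form factor to an NLO calculation with an extra jet, so that the jet can be integrated out. NLO accuracy for the lower multiplicity requires second-order Sudakov coefficients. Frederix and Hamilton proposed to determine them numerically from unitarity [7]. Carrazza, Frederix, Hamilton and Zanderighi [8] developed this idea for single-top production, with the $k_t$-jet rate $y_{12}$ as resolution variable. They fit a function of the three Born variables, using a 42-parameter network and a separate NLO sample, and repeat the fit for each scale choice. The result is NLO accurate with and without the extra jet. Its independence of the collider energy and parton densities rests on a postulate, which they test numerically. They note that a fit to a differential NNLO calculation should also be possible.

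The MiNNLO method [9] has since reached NNLO without such a numerical step, for colour singlets and for heavy-quark pairs [10]. Light jets at Born level have proved harder. A formulation with 1-jettiness exists [11], but that variable does not scale as a transverse momentum, and the leading-logarithmic accuracy of the shower is not fully preserved. The method was recently extended to $e^+e^-\to jj$ [12]. Variables of $k_t$ type for hadronic jet processes have been developed for slicing and for GENEVA [13]. We know of no published MiNNLO formula for single-top production, or for any hadronic process with a light Born jet and a variable of this type.

In this work we give such a formula. The main step is to let each event carry several values of the resolution variable, one per light parton, with weights that sum to one. No jet algorithm is then needed, and the momentum sum rule fixes the jet function. We take the weights from the energy correlator of Li, Makris and Vitev [14], whose jet function is that of Moult and Zhu [15]. The total-derivative structure of the matching is that of ref. [9]. Our contributions are the use of a weighted variable for matching, its definition and factorisation for single-top production, and the resulting coefficients.

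Section 2 sets out the formula. Section 3 states its accuracy, checks it against known results and extends it to other processes. We conclude in section 4. The derivations are in appendix A.

## 2 Theoretical framework

We write $\bar\alpha=\alpha_S/2\pi$ and denote the top mass by $m$. We use

$$
\bar\beta_0=\tfrac{11}{6}C_A-\tfrac13 n_f,\qquad K=\left(\tfrac{67}{18}-\zeta_2\right)C_A-\tfrac59 n_f .
$$

### 2.1 Process definition

As in ref. [8], we use five massless flavours, a stable top quark and the structure function approximation. The light and heavy quark lines thus radiate as two independent copies of QCD. The cross section is an incoherent sum of terms in which each parton belongs to a definite line, and we keep these terms separate.

Let the proton $P_1$ supply the light line and $P_2$ the heavy line. The opposite assignment is treated in the same way and added. Let $k_i$ be the outgoing partons of the light line, $q$ the momentum that this line absorbs, and $Q^2=-q^2$. Since $P_1\cdot q>0>P_2\cdot q$, the momentum $q$ is spacelike. It defines a Born configuration $\Phi$, as in ref. [16]:

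$$
x_1=\frac{Q^2}{2P_1\cdot q},\qquad x_2=\frac{Q^2+m^2}{-2P_2\cdot q},\qquad \bar p_j=x_1P_1+q,\qquad \bar p_t=x_2P_2-q. \tag{2.1}
$$

The final states of the two lines have masses of at least $0$ and $m$, so $x_{1,2}\le1$ in every event. We set $\hat s=2x_1x_2P_1\cdot P_2$ and $y=1+Q^2/m^2$.

### 2.2 Resolution variable

To each outgoing parton of the light line we assign

$$
\mathbf r_i=\frac{\mathbf k_{T,i}}{z_i}+\frac{\mathbf p_{T,t}}{z_t},\qquad z_i=\frac{P_1\cdot k_i}{P_1\cdot q},\qquad z_t=\frac{P_2\cdot p_t}{-P_2\cdot q}. \tag{2.2}
$$

Here $T$ denotes components transverse to the beams, and $\sum_iz_i=1$. An event is counted at resolution $r_i=|\mathbf r_i|$ with weight $z_i$.

This prescription is infrared safe. A collinear splitting leaves $\mathbf k_T/z$ unchanged and shares the weight between the daughters. Partons that are soft or collinear to $P_1$ have vanishing weight. Unresolved emissions from the heavy line change neither $\mathbf p_{T,t}$ nor $z_t$.

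To interpret $\mathbf r_i$, write $k_i=z_i\bar p_j+c_iP_1+k_{\perp i}$, with $k_{\perp i}$ orthogonal to $P_1$ and $\bar p_j$. This is the Breit-frame transverse momentum. Its laboratory transverse part is $\mathbf k_{\perp i}=\mathbf k_{T,i}-z_i\mathbf q_T$, which has the same length because $P_1\cdot k_{\perp i}=0$. On the heavy line, likewise, $\mathbf p_{\perp t}=\mathbf p_{T,t}+z_t\mathbf q_T$. The terms in $\mathbf q_T$ cancel, leaving

$$
\mathbf r_i=\frac{\mathbf k_{\perp i}}{z_i}+\frac{\mathbf p_{\perp t}}{z_t}. \tag{2.3}
$$

So $\mathbf r_i$ is a sum of one contribution from each line, and it vanishes for Born events. With one soft gluon, the hard parton carries almost all the weight, and its $r_i$ is the transverse momentum of the gluon relative to the emitting dipole.

### 2.3 Sudakov form factor

Define

$$
\omega_t=\frac{(Q^2+m^2)^2}{m^2},\qquad M^6=Q^4\omega_t,\qquad L=\ln\frac{M^2}{r^2}. \tag{2.4}
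$$

We show in appendix A that, through $\mathcal O(\bar\alpha^2)$ and up to powers of $r/M$, the weighted cross section with resolution below $r$ is $e^{-S(L)}\mathcal L(\Phi,L)$. The exponent is

$$
S(L)=\int_{r^2}^{M^2}\frac{d\mu^2}{\mu^2}\left[(\bar\alpha A_1+\bar\alpha^2A_2)\ln\frac{M^2}{\mu^2}+\bar\alpha B_1+\bar\alpha^2B_2\right], \tag{2.5}
$$

with the coupling evaluated at $\mu$ and

$$
\begin{aligned}
A_1&=3C_F,\qquad A_2=3C_FK,\qquad B_1=-\tfrac{11}{2}C_F,\\
B_2&=C_F^2\left(9\zeta_2-\tfrac98\right)+C_FC_A\left(8\zeta_3-\tfrac{29}{4}\zeta_2-\tfrac{349}{72}\right)+C_Fn_f\left(\tfrac32\zeta_2+\tfrac{29}{36}\right).
\end{aligned}\tag{2.6}
$$

For $n_f=5$, $A_2\simeq13.82$ and $B_2\simeq17.51$.

The luminosity factor is

$$
\mathcal L(\Phi,L)=\sum_c\hat\sigma_c(\Phi)\,H_c(\Phi)\,\big[\mathcal C(\bar\alpha(r))\,f_1(r)f_2(r)\big]_c . \tag{2.7}
$$

Here $c$ labels the Born channel, $\hat\sigma_c$ is its cross section without parton densities, and $f_{1,2}(r)$ are the densities at scale $r$. Their product evolves as $d(f_1f_2)/d\ln\mu^2=(\bar\alpha\mathsf P_1+\bar\alpha^2\mathsf P_2+\dots)f_1f_2$. The convolution operator $\mathcal C=1+\bar\alpha\,\mathcal C_1+\bar\alpha^2\mathcal C_2$ is the expansion of

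$$
\mathcal C=J\,s\,C^{[1]}C^{[2]}-2\zeta_3\bar\alpha^2A_1\left(B_1+\mathsf P_1-\tfrac23\bar\beta_0\right). \tag{2.8}
$$

The kernel $C^{[k]}$ matches the transverse-momentum-dependent (TMD) quark density of beam $k$ onto the collinear densities. The factor $J$ is the second Mellin moment of the corresponding fragmentation kernels, summed over partons, and $s$ is a soft factor of the top quark. All are taken at the scales given in appendix A.2. Their first-order coefficients are

$$
\begin{gathered}
C_{1,qq}(z)=C_F\left[1-z-\tfrac12\zeta_2\,\delta(1-z)\right],\qquad C_{1,qg}(z)=z(1-z),\\
J_1=C_F\left(2-\tfrac92\zeta_2\right),\qquad s_1=0 .
\end{gathered}\tag{2.9}
$$

The hard factor $H=1+\bar\alpha(M)H_1+\bar\alpha^2(M)H_2$ is the squared virtual amplitude, normalised to the Born one, with its infrared poles subtracted in the $\overline{\rm MS}$ scheme at $\mu=M$. At first order $H_1=h_\ell+h_t$, with

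$$
\begin{aligned}
h_\ell&=C_F\left[-\ln^2\frac{Q^2}{\mu^2}+3\ln\frac{Q^2}{\mu^2}-8+\zeta_2\right],\\
h_t&=C_F\left[-\frac12\ln^2\frac{\omega_t}{\mu^2}+\frac52\ln\frac{\omega_t}{\mu^2}-6-\frac{\zeta_2}{2}-2\,{\rm Li}_2(1-y)+\frac{3-2y-\kappa_c}{y-1}\ln y\right].
\end{aligned}\tag{2.10}
$$

For top production, $\kappa_c=(\hat s-m^2-Q^2)/(\hat s-m^2)$ if the light line starts from a quark, and $\kappa_c=\hat s/(\hat s-Q^2)$ if it starts from an antiquark. The two are exchanged for anti-top production.

The second-order constants are published in analytic form, and we do not reproduce them:

- $C_2$ and $J_2$ are given by the NNLO TMD kernels [17].
- $H_2$ is given by the product of the squared massless [18] and heavy-to-light [19] form factors, both at spacelike momentum transfer. Closed top loops must be treated as in the NLO calculation.
- $s_2$ is given by the colour-octet soft function of ref. [20], through eq. (A.4) below.

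### 2.4 MiNNLO

Define $D$ by

$$
e^{-S}D=-\frac{d}{dL}\left(e^{-S}\mathcal L\right),\qquad D=\bar\alpha D_1+\bar\alpha^2D_2+D_{\ge3}, \tag{2.11}
$$

where the expansion is in $\bar\alpha(r)$ at fixed $f_{1,2}(r)$. With $G=A_1L+B_1+\mathsf P_1$, differentiation gives

$$
\begin{aligned}
D_1&=\sum_c\hat\sigma_c\,[G\,f_1f_2]_c,\\
D_2&=\sum_c\hat\sigma_c\left[\left(A_2L+B_2+\mathsf P_2+(H_1+\mathcal C_1)G-\bar\beta_0\mathcal C_1\right)f_1f_2\right]_c .
\end{aligned}\tag{2.12}
$$

The remainder $D_{\ge3}$ is defined by subtraction and is not truncated.

Let $\bar\alpha\,d\sigma_1+\bar\alpha^2d\sigma_2$ be the NLO single-top plus jet cross section, and let $S_1=\frac12A_1L^2+B_1L$. Choose a low perturbative cutoff $r_0$, corresponding to $L=L_0$. Our prediction for an observable $O$ is

$$
\begin{aligned}
\langle O\rangle_{\mathcal M}={}&\int\sum_i z_i\,\theta(r_i-r_0)\,e^{-S(L_i)}\Big[\bar\alpha\,d\sigma_1\big(1+\bar\alpha S_1(L_i)\big)+\bar\alpha^2d\sigma_2\Big]\,O\\
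&+\int d\Phi\int_0^{L_0}dL\;e^{-S(L)}D_{\ge3}(\Phi,L)\,\bar O(\Phi,L)\\
&+\int d\Phi\;e^{-S(L_0)}\mathcal L(\Phi,L_0)\,O(\Phi).
\end{aligned}\tag{2.13}
$$

In the $i$th term of the first line we set $\mu_R=\mu_F=\min(r_i,M)$, and $S=S_1=0$ if $r_i>M$. Real events and subtraction terms each use their own kinematics. The sum over $i$ can be replaced by choosing one parton with probability $z_i$.

In the second line, $\bar O$ is the average of $O$ over three-body configurations that tend to $\Phi$ as $r\to0$. One explicit choice splits $\bar p_j$, at fixed $q$, into a quark and a gluon with fractions $z$ and $1-z$ and with $|\mathbf k_\perp|=z(1-z)r$. The incoming fraction becomes $x_1[1+z(1-z)r^2/Q^2]$. We distribute the azimuth uniformly, and $z$ uniformly over the non-empty range where this fraction is below one.

Integrating the first two lines of eq. (2.13) at fixed underlying three-body kinematics gives the $\bar B$ function of POWHEG [21]. The next emission is generated as usual. The last line gives Born-like events, which are showered from the scale $r_0$.

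## 3 Results

### 3.1 Accuracy

We rely on two premises that are standard in NNLO slicing and matching [9, 22]. The first is the factorisation of soft and collinear radiation at leading power. The second is that $O$ is infrared safe with corrections that vanish as a positive power of $r/M$, as specified in appendix A.3. We also take $Q$ to be a hard scale. The region $Q<Q_{\min}$ contributes a fraction of the total rate of order $Q_{\min}^2/m_W^2$.

Under these conditions, for some $p>0$,

$$
\boxed{\;\langle O\rangle_{\mathcal M}=\langle O\rangle_{\rm NNLO}+\mathcal O(\bar\alpha^3)+\mathcal O\big((r_0/M)^p\big)\;} \tag{3.1}
$$

At fixed $r_0$ the last term is smaller than any power of $\bar\alpha(M)$. The prediction is therefore NNLO accurate for inclusive single-top observables, NLO accurate with one extra jet and LO accurate with two. Equation (3.1) is derived in appendix A.3, and appendix A.4 shows that it survives the POWHEG step.

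There are three further consequences.

1. The second-order constants do not enter $D_1$ or $D_2$. Setting $H_2=\mathcal C_2=0$ changes eq. (3.1) only by
$$
-\bar\alpha^2\int d\Phi\,O(\Phi)\sum_c\hat\sigma_c\,[(H_2+\mathcal C_2)f_1f_2]_c .
$$
The expressions printed in section 2 thus suffice, without a fit, for the NLO accuracy at both multiplicities obtained in ref. [8].
2. The exponent $S$ depends on neither the parton densities, the collider energy nor the flavour channel. It depends on $\Phi$ only through $M$.
3. Before further emissions are generated, the weighted spectrum in $L$ has the correct terms $\bar\alpha^nL^k$ with $k=2n-1,\,2n-2,\,2n-3$ at every order. This is the ${\rm NNLL}_\sigma$ accuracy postulated in ref. [8] for $y_{12}$, here derived for $r$.

### 3.2 One-loop checks

At first order, the cumulant below $r$ and the real emission above $r$ must add up to the inclusive coefficient function. We test this for each line. We integrate over $1-x<\eta$, where $x$ is the partonic Bjorken variable, and take $r\to0$ followed by $\eta\to0$. A factor $\bar\alpha C_F$ is omitted.

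**Light line.** Near $x=1$ the emission density is $(1+z^2)/[(1-x)(1-z)]$. The quark has $r^2=Q^2(1-x)(1-z)/z$, and the gluon has the same with $z\leftrightarrow1-z$. Set $l=\ln(Q^2/r^2)$, $\lambda=l+\ln\eta$ and $(u)_+=\max(u,0)$. The real contribution is

$$
\int_0^1dz\,\frac{1+z^2}{1-z}\left[z\left(\lambda+\ln\frac{1-z}{z}\right)_++(1-z)\left(\lambda-\ln\frac{1-z}{z}\right)_+\right]\to\lambda^2-\tfrac32\lambda+\tfrac32+2\zeta_2 .
$$

At $\mu_F=Q$, the cumulant built from eqs. (2.9) and (2.10) is $-l^2+3l-(2\ln\eta+\frac32)l-6-4\zeta_2$. The sum is

$$
\ln^2\eta-\tfrac32\ln\eta-\tfrac92-2\zeta_2, \tag{3.2}
$$

in agreement with the massless $\overline{\rm MS}$ coefficient function [23].

**Heavy line.** We use the structure function $F_3$, to which the $\kappa_c$ term does not contribute. In the top rest frame, a gluon of rapidity $Y$ has $2k_\perp\cosh Y<\eta\sqrt{\omega_t}$. Its eikonal density in $\ln k_\perp^2$ and $Y$, symmetrised in $Y$, is $1-\frac12\,{\rm sech}^2Y$. With $l=\ln(\omega_t/r^2)$ and $\lambda=l+2\ln\eta$, the real contribution is

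$$
\int dY\left(1-\tfrac12\,{\rm sech}^2Y\right)\big(\lambda-2\ln(2\cosh Y)\big)_+\to\tfrac12\lambda^2-\lambda+2-\zeta_2 .
$$

At $\mu_F^2=Q^2+m^2$ the cumulant is

$$
-\tfrac12l^2+\tfrac52l-\left(2\ln\eta+\tfrac32\right)(l-\ln y)-6-\zeta_2-2\,{\rm Li}_2(1-y)+\frac{3-2y}{y-1}\ln y .
$$

The sum is

$$
2\ln^2\eta+2(\ln y-1)\ln\eta-4-2\zeta_2-2\,{\rm Li}_2(1-y)+\left(\frac1{y-1}-\frac12\right)\ln y, \tag{3.3}
$$

in agreement with the massive charged-current coefficient function [24]. This tests the value of $\omega_t$ and the vanishing of $s_1$.

Finally, for $\mu\ll m$ the one-loop Sudakov integrands of ref. [8] reduce to $C_F[2\ln(Q^2/\mu^2)-3]$ and $C_F[\ln(\omega_t/\mu^2)-\frac52]$. Their sum is $A_1\ln(M^2/\mu^2)+B_1$, as it should be.

### 3.3 Deep-inelastic scattering and vector-boson fusion

The derivation treats the lines one at a time. For $n$ massless and $h$ massive quark legs it gives

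$$
\begin{gathered}
A_1=nC_F,\qquad A_2=nC_FK,\qquad B_1=-\left(\tfrac32n+h\right)C_F,\\
B_2=\tfrac n2(\gamma_2+2d_2)+h\,\gamma_{t,2}+2\zeta_3A_1^2,
\end{gathered}\tag{3.4}
$$

with the constants of eq. (A.6). The product in eq. (2.8) has one factor for each leg. Single-top production has $(n,h)=(3,1)$.

- Deep-inelastic scattering has $(n,h)=(2,0)$, $M=Q$ and $\mathbf r_i=\mathbf k_{\perp i}/z_i$.
- Higgs production in vector-boson fusion, in the structure function approximation, has $(n,h)=(4,0)$ and $M^2=Q_1Q_2$. A pair of partons, one from each line, has weight $z_iz_j$ and $\mathbf r_{ij}=\mathbf k_{T,i}/z_i+\mathbf k_{T,j}/z_j+\mathbf p_{T,H}$.

With the appropriate hard factor, eq. (3.1) holds in both cases.

## 4 Conclusions

We have derived a MiNNLO formula for $t$-channel single-top production. It takes the same NLO single-top plus jet matrix elements as ref. [8], separated by quark line. It replaces the fitted Sudakov term by closed-form coefficients and raises the inclusive accuracy from NLO to NNLO. No reference calculation of the inclusive process is needed.

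The formula shares the structure function approximation with ref. [8], so the corrections of ref. [3] are absent. It concerns a new variable and does not settle the postulate made there for $y_{12}$. Although $r$ has the scaling of the usual shower ordering variables, we have not proved a logarithmic accuracy after showering. Soft partons can also have large $r_i$, so their share of the event weight is suppressed by $z_i$ and not by a Sudakov factor. This is included in eq. (3.1), but its effect on negative weights needs a numerical study.

## A MiNNLO supplement

### A.1 Factorisation

Let $W(\Phi,\mathbf b)$ be the cross section at fixed $q$, weighted by $\sum_iz_ie^{i\mathbf b\cdot\mathbf r_i}$. By eq. (2.3) this weight is a product of one factor for each line. Hence $W$ is exactly the contraction of two weighted hadronic tensors, and we can take the large-$b$ limit of each separately.

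**Light line.** The weight is $\sum_iz_ie^{i\mathbf b\cdot\mathbf k_{\perp i}/z_i}$, which defines the energy correlator of ref. [14]. By eqs. (13)–(18) of that paper, its leading power is the Born tensor times a hard factor, a TMD density $F_1$ and a jet function $\mathcal J$. The fragmentation functions drop out of $\mathcal J$ by the momentum sum rule. We absorb the soft function symmetrically, so that $F_1$ and $\mathcal J$ both have Collins–Soper scale $\omega=Q^2$. The charged current changes only the Born tensor.

**Heavy line.** The mass $m$ is a hard scale, so there is no region collinear to the top. The leading regions are hard, soft and collinear to $P_2$, as in heavy-quark pair production [25]. Soft partons contribute $\mathcal O(r/M)$ to $1-z_t$, and collinear partons contribute $\mathcal O(r^2/M^2)$. Thus $z_t=1$ at leading power, and $\mathbf p_{\perp t}$ is minus the total transverse momentum of the radiation.

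The collinear measurement is therefore the Drell–Yan one and gives the same beam function. Soft partons couple to Wilson lines along $n\propto P_2$ and $v=\bar p_t/m$, with $v\cdot b=0$. Their contribution $S_{nv}$ is independent of the top spin and of the azimuth of $\mathbf b$.

Let $\bar n$ be the light-like direction opposite to $n$ in the top rest frame, and define

$$
s^2=\frac{S_{nv}S_{\bar nv}}{S_{n\bar n}}. \tag{A.1}
$$

A similar subtraction is used in ref. [26]. The rapidity divergences cancel in this ratio, so $s$ depends only on $b\mu$ and the coupling. In the top rest frame a reflection exchanges $n$ and $\bar n$. With a rapidity regulator symmetric in that frame, $S_{nv}=s\sqrt{S_{n\bar n}}$. The square root turns the beam function into the standard TMD density, with $\omega=(2x_2P_2\cdot v)^2=\omega_t$. Combining the lines, at leading power,

$$
W=\sum_c\hat\sigma_c\,H_c(\mu)\,F_1(\mu,Q^2)\,\mathcal J(\mu,Q^2)\,F_2(\mu,\omega_t)\,s(\mu). \tag{A.2}
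$$

To compute $s$, normalise $n\cdot v=\bar n\cdot v=1$. Then $n\cdot\bar n=2$ and $2v\cdot k=n\cdot k+\bar n\cdot k$. The one-loop eikonal factor of $\ln s$ is

$$
\frac1{n\cdot k\,v\cdot k}+\frac1{\bar n\cdot k\,v\cdot k}-\frac1{(v\cdot k)^2}-\frac2{n\cdot k\,\bar n\cdot k}=-\frac1{k_\perp^2\cosh^2Y}.
$$

Integrating over $Y$ and Fourier transforming in $2-2\epsilon$ dimensions gives

$$
\ln s=-\bar\alpha C_F\,e^{\epsilon\gamma_E}\Gamma(-\epsilon)\left(\frac{b^2\mu^2}{4}\right)^\epsilon\;\xrightarrow{\ \overline{\rm MS}\ }\;\bar\alpha C_F\ln\frac{\mu^2}{\mu_b^2},\qquad \mu_b=\frac{2e^{-\gamma_E}}{b}. \tag{A.3}
$$

Hence $s_1=0$ at $\mu=\mu_b$.

At two loops, consider two incoming partons with Casimir $C$ that produce a heavy particle with Casimir $C_R$ and no transverse velocity. By non-abelian exponentiation, the logarithm of its soft function $S_R$ is a sum of dipole terms $w_{ij}$. Three-parton terms vanish by colour conservation, which also fixes the dipole coefficients:

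$$
\ln S_R=\left(C-\tfrac12C_R\right)w_{n\bar n}+\tfrac12C_R\,(w_{nv}+w_{\bar nv}).
$$

The quark dipoles in eq. (A.1) have $\ln S_{ij}=C_Fw_{ij}$. Through two loops, therefore,

$$
\ln s=\frac{C_F}{C_A}\ln\frac{S_{\rm octet}}{S_{\rm singlet}}. \tag{A.4}
$$

The constant $s_2$ is the $\bar\alpha^2$ coefficient of this expression at $\mu=\mu_b$. The octet function is computed analytically in ref. [20].

It remains to explain $\kappa_c$. The heavy-to-light current has structures $\gamma^\mu$, $v^\mu$ and $n^\mu/n\cdot v$ [19]. Conservation of the light current replaces the last by $2v^\mu/y$. The total one-loop coefficient of $v^\mu$ is then $\bar\alpha C_F\ln y/(1-y)$. The Born trace is $4\hat s(\hat s-m^2)$ for a quark and $4(\hat s-Q^2)(\hat s-Q^2-m^2)$ for an antiquark. In both cases the interference with the $v^\mu$ structure is $4\hat s(\hat s-Q^2-m^2)$. The ratios are $\kappa_c$, and the $\gamma^\mu$ form factor gives the rest of $h_t$.

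### A.2 Resummation formula

Each of $X=F_1,F_2,\mathcal J$ obeys the same evolution equations [17]. The $\mu$ independence of eq. (A.2) then fixes the evolution of $s$ in terms of the heavy-quark anomalous dimension $\gamma_t$ [27]:

$$
\frac{d\ln X}{d\ln\mu^2}=\frac12\left(\Gamma\ln\frac{\mu^2}{\omega}-\gamma\right),\qquad\frac{d\ln X}{d\ln\omega}=-\mathcal D(\mu),\qquad\frac{d\ln s}{d\ln\mu^2}=-\gamma_t . \tag{A.5}
$$

Through second order,

$$
\begin{aligned}
\Gamma&=2C_F\bar\alpha(1+K\bar\alpha),\qquad \gamma=-3C_F\bar\alpha+\gamma_2\bar\alpha^2,\\
\gamma_t&=-C_F\bar\alpha+\gamma_{t,2}\bar\alpha^2,\qquad \mathcal D(\mu_b)=d_2\bar\alpha^2,\\
\gamma_2&=C_F^2\left(6\zeta_2-12\zeta_3-\tfrac34\right)+C_FC_A\left(13\zeta_3-\tfrac{11}2\zeta_2-\tfrac{961}{108}\right)+C_Fn_f\left(\zeta_2+\tfrac{65}{54}\right),\\
d_2&=C_FC_A\left(\tfrac{101}{27}-\tfrac72\zeta_3\right)-\tfrac{14}{27}C_Fn_f,\\
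\gamma_{t,2}&=C_FC_A\left(\zeta_2-\zeta_3-\tfrac{49}{18}\right)+\tfrac59C_Fn_f .
\end{aligned}\tag{A.6}
$$

The first-order term of $\gamma_t$ agrees with eq. (A.3). The combination $\gamma_2+2d_2$ is the known second-order $B$ coefficient of Drell–Yan production in the hard scheme [28].

At $\mu^2=\omega=\mu_b^2$ the functions reduce to $F_k=C^{[k]}f_k$ and $\mathcal J=J$, which defines the kernels in eq. (2.8). Evolve from there to $\mu=M$. By eq. (2.4), the three Collins–Soper scales multiply to $M^6$. With $L_b=\ln(M^2/\mu_b^2)$ we obtain

$$
\begin{aligned}
W(L_b)={}&\sum_c\hat\sigma_cH_c\,\big[Js\,C^{[1]}C^{[2]}f_1f_2\big]_c(\mu_b)\\
&\times\exp\left\{-3\mathcal D(\mu_b)L_b-\int_{\mu_b^2}^{M^2}\frac{d\mu^2}{\mu^2}\left[\frac32\Gamma\ln\frac{M^2}{\mu^2}+\frac32\gamma+\gamma_t\right]\right\}.
\end{aligned}\tag{A.7}
$$

Through $\bar\alpha^2$, the exponent has the form (2.5), with the stated $A_1$, $A_2$ and $B_1$, and with $\frac32\gamma_2+3d_2+\gamma_{t,2}$ in place of $B_2$.

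The cumulant is $\Sigma(L)=\int_0^\infty db\,r\,\mathrm J_1(br)\,W(L_b)$, where $\mathrm J_1$ is the Bessel function. We use $L_b=L+\ln(r^2/\mu_b^2)$ and

$$
\int_0^\infty db\,r\,\mathrm J_1(br)\left(\frac{r^2}{\mu_b^2}\right)^u=e^{2\gamma_Eu}\frac{\Gamma(1+u)}{\Gamma(1-u)}=1-\tfrac23\zeta_3u^3+\mathcal O(u^5).
$$

Through $\bar\alpha^2$, $W$ is a polynomial of degree four in $L_b$. Therefore $\Sigma=W-\frac23\zeta_3\,\partial_L^3W$ to this order.

The terms of degree three or more in $W$, acting on the Born luminosity, are contained in

$$
\bar\alpha^2\left[\tfrac12S_1^2-\tfrac13\bar\beta_0A_1L^3+\tfrac12A_1L^3\mathsf P_1\right].
$$

They come from the square of the exponent, the running coupling and the evolution of the densities. Taking three derivatives gives

$$
\Sigma-W=-2\zeta_3\bar\alpha^2A_1\sum_c\hat\sigma_c\left[\left(A_1L+B_1+\mathsf P_1-\tfrac23\bar\beta_0\right)f_1f_2\right]_c , \tag{A.8}
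$$

which has the form found for colour singlets [9]. The term linear in $L$ adds $2\zeta_3A_1^2$ to $B_2$, and the others give the last term of eq. (2.8). Thus

$$
B_2=\tfrac32\gamma_2+3d_2+\gamma_{t,2}+18\zeta_3C_F^2,
$$

which is eq. (2.6), and $\Sigma=e^{-S}\mathcal L$ through $\bar\alpha^2$.

At order $\bar\alpha^n$, $W$ contains at most $L^{2n}$. Third and higher derivatives, and the terms omitted from the exponent, affect only the powers $L^k$ with $k\le2n-3$. The three leading towers of the cumulant are therefore exact. Differentiating gives the ${\rm NNLL}_\sigma$ statement of section 3.1.

### A.3 Predictions for infrared-safe observables

Let $\rho_k(\Phi,L)$ be the contribution of $d\sigma_k$ to $O$, at fixed $\Phi$ and with the weight $\sum_iz_i\delta(L-L_i)$. For $L>0$ its singular part is $O(\Phi)$ times the expansion of $-d\Sigma/dL$. At $\mu=r$, eq. (2.11) gives

$$
\rho_1=O(\Phi)D_1+R_1,\qquad\rho_2=O(\Phi)(D_2-S_1D_1)+R_2 . \tag{A.9}
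$$

For $L<0$ we put $R_k=\rho_k$. This region is integrable because of the weights $z_i$.

The second premise of section 3.1 has the following precise form. After integration over $\Phi$, the moduli of three quantities are bounded by a constant times $e^{-pL/2}$ at large $L$: the remainders $R_k$, the corrections to the cumulant, and $\bar O-O(\Phi)$. The bounds also apply with the densities convoluted with the kernels used above.

The weights sum to one, so the NNLO cross section can be split at any value of $L$. Take the cumulant for the part beyond the cut and eq. (A.9) for the rest. The singular terms integrate to a difference of cumulants. Sending the cut to infinity and using $S(0)=0$ gives

$$
\langle O\rangle_{\rm NNLO}=\int d\Phi\,O(\Phi)\,\mathcal L(\Phi,0)+\int d\Phi\,dL\,\big[\bar\alpha R_1+\bar\alpha^2R_2\big]_{\mu=M}+\mathcal O(\bar\alpha^3). \tag{A.10}
$$

Now insert eq. (A.9) into eq. (2.13). The two terms $\bar\alpha^2S_1D_1$ cancel. For $0<L<L_0$ the integrand is exactly

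$$
O(\Phi)\,e^{-S}D+e^{-S}\big[\bar\alpha R_1(1+\bar\alpha S_1)+\bar\alpha^2R_2\big]_{\mu=r}+e^{-S}D_{\ge3}\,[\bar O-O(\Phi)]. \tag{A.11}
$$

The first term is a total derivative. Its boundary value at $L_0$ cancels the last line of eq. (2.13), leaving $O(\Phi)\mathcal L(\Phi,0)$ with no approximation.

For the other terms, note that $e^{-S}$ is bounded, because the integrand of eq. (2.5) is positive beyond a fixed value of the logarithm. For $r\ge r_0$, the ratio $\bar\alpha(r)/\bar\alpha(M)$ and the evolution of the densities grow at most as powers of $L$. With each remainder bounded by the stated power of $\bar\alpha(M)$ times a polynomial in $L$, we then have

$$
e^{-S}=1-\bar\alpha S_1+\mathcal O(\bar\alpha^2),\qquad D_{\ge3}=\mathcal O(\bar\alpha^3).
$$

In the same sense, changing $\mu$ from $r$ to $M$ alters $\bar\alpha R_1+\bar\alpha^2R_2$ only at $\mathcal O(\bar\alpha^3)$. All these polynomials multiply functions that fall as $e^{-pL/2}$, so their integrals converge uniformly in $L_0$.

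The second term of eq. (A.11) therefore reproduces the remainder integral in eq. (A.10) up to $\mathcal O(\bar\alpha^3)$, and the third term is $\mathcal O(\bar\alpha^3)$. For $L<0$ the two integrands coincide. The omitted range $L>L_0$ contributes $\mathcal O((r_0/M)^p)$ to the remainder integral. This establishes eq. (3.1).

### A.4 Matching to the shower

Here the standard POWHEG argument [21] applies. Let $B$ and $\mathcal R$ be the tree-level three- and four-body cross sections. The first two lines of eq. (2.13) can be written as

$$
\int d\Phi_3\,\bar B\,O(\Phi_3)+\int d\Phi_4\,w\,\mathcal R\,[O(\Phi_4)-O(\Phi_3)],
$$

where $w$ contains the Sudakov weights and the changes of scale. POWHEG gives the same expression with $w$ replaced by $(\bar B/B)\Delta_{\rm pwg}$, up to its own choice of scales. Both factors equal $1+\mathcal O(\bar\alpha)$, with logarithmic coefficients.

In each singular region the radiated parton is the less resolved one, and $O(\Phi_4)-O(\Phi_3)$ vanishes with its resolution. The integral therefore converges even with these logarithms. Since $\mathcal R=\mathcal O(\bar\alpha^2)$, the two expressions differ at $\mathcal O(\bar\alpha^3)$. A unitary shower vetoed at the POWHEG scale changes $O$ only through a third resolved emission, which is of the same order.
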